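\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bU}{\mathbf U}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Critical coupling of the Lohe matrix model]{The Critical Coupling Strength of the Lohe Matrix Model in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lohe matrix model is a non-abelian Kuramoto model on the unitary group $\bU(d)$. We prove that, for Hamiltonians drawn from the Gaussian unitary ensemble, it undergoes a phase transition at the coupling strength $\kappa=2$ in the limit $d\to\infty$. For $\kappa\le2$, the time-averaged order parameter tends to zero uniformly over all initial data. This holds for the kinetic Lohe equation and, with high probability, for $N$ oscillators over arbitrarily long times, with no relation between $N\to\infty$ and $d\to\infty$. For $\kappa>2$, the uniform state is nonlinearly unstable, partially locked states exist, and the largest sustainable order parameter grows like $\sqrt{\kappa-2}$. The main tool is a new inequality for determinants containing a Gaussian matrix and two triangular accretive matrices.
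\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A large population of oscillators with different frequencies is expected to remain disordered under weak coupling and to develop a common rhythm once the coupling exceeds a critical value. Kuramoto \cite{Ku} computed this value for phase oscillators with an even unimodal frequency density $\rho$, and found $2/(\pi\rho(0))$; see \cite{St} for the history. His prediction has been justified near the incoherent state in \cite{Ch,Di,FGG}. Dietert \cite{Di} also obtained a global stability criterion, which is sharp for Gaussian and Cauchy frequencies.

This paper concerns the same question for the non-abelian model of Lohe \cite{Lo1,Lo2}. The $j$-th oscillator is a unitary matrix $U_j\in\bU(d)$ driven by a Hermitian matrix $H_j$, and
\begin{equation}\label{Lohe}
\dot U_j=-\ii H_jU_j+\frac\kappa2(M-U_jM^*U_j),\qquad M=\frac1N\sum_{k=1}^NU_k,
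\end{equation}
where $\kappa>0$. Golse and Ha \cite{GH} derived its mean-field limit, the kinetic Lohe equation
\begin{equation}\label{KLohe}
\partial_tf+\operatorname{div}_U\Big(f\big(-\ii HU+\tfrac\kappa2(M-UM^*U)\big)\Big)=0,\qquad M=\int U\,f(t,dU\,dH),
\end{equation}
which we regard as the case $N=\infty$. In both cases the order parameter is
\[
R(t):=\big(\tfrac1d\Tr M(t)^*M(t)\big)^{1/2}\in[0,1].
\]
The mean square Frobenius distance between two oscillators equals $2d(1-R^2)$.

For nonidentical Hamiltonians, the synchronization theorems of \cite{GH,HR,Ry} require strong coupling and initial data of restricted diameter. The existence of a critical coupling between a disordered and an ordered phase is the first open problem listed in the conclusion of \cite{GH}. In the physics literature, thresholds for models on spheres and on unitary groups have been computed from linearization, normal forms or the ansatz of Ott and Antonsen \cite{OA}; see \cite{CGO,NA,Ti}. Such computations do not exclude ordered motion far from the incoherent state. Two questions therefore remain:
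\begin{quote}
\begin{itemize}
\item Is there a coupling strength below which no solution, whatever its initial data, can sustain order?
\item Is it the same as the coupling strength at which disorder becomes unstable?
\end{itemize}
\end{quote}
We answer both affirmatively for Gaussian Hamiltonians in the limit of high dimension.

\subsection*{Notation.}
We write $M_d$ for the complex $d\times d$ matrices, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm. On $M_d$ we set $\tau=\frac1d\Tr$ and $|X|_\tau=\tau(X^*X)^{1/2}$. The letter $\tau$ also denotes the partial trace $\tau\otimes\mathrm{id}:M_d\otimes M_n\to M_n$. We identify $H\in M_d$ with $H\otimes I_n$ and $B\in M_n$ with $I_d\otimes B$, and we view elements of $M_d\otimes M_n$ as $n\times n$ arrays of $d\times d$ blocks. We put $\Re X=(X+X^*)/2$ and $\Im X=(X-X^*)/(2\ii)$, and call $X$ \emph{accretive} if $\Re X\ge0$. Outside Section \ref{sec:5}, $C$ denotes absolute constants.

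The Gaussian unitary ensemble (GUE) is the law $\gamma_d$ on Hermitian matrices with density proportional to $e^{-\frac d2\Tr H^2}$. Its mean spectral density $\rho_d$ is even and converges weakly to $\rho(x)=\frac1\pi(1-x^2/4)_+^{1/2}$. We use two standard facts \cite{AGZ}. First, $\E\|H\|^2\le C$. Second, an $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/(2L^2)}$.

Solutions of \eqref{KLohe} are the probability measure solutions constructed in \cite[Proposition 3.1]{GH}, which are transported by their characteristics. Unless stated otherwise, their $H$-marginal is $\gamma_d$, and the $H_j$ in \eqref{Lohe} are independent with law $\gamma_d$.

\subsection*{Main results and outline of the paper.}
Kuramoto's formula applied to the semicircle density gives $\kappa=2$. Our main result, Theorem \ref{T-Dis}, shows that this is a threshold for all solutions. Let $d$ and $N\le\infty$ be large, and let $T=c\log\min(d,N)$, where $c>0$ is an absolute constant. Then, outside an exponentially unlikely set of Hamiltonians when $N<\infty$, every solution with $\kappa<2$ satisfies
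\[
\int_{t_0}^{t_0+T}R(t)^2dt\le\frac4{\kappa(2-\kappa)}\qquad\text{for every }t_0\ge0.
\]
The initial data may be singular, may be fully synchronized, and may depend on the Hamiltonians in any way. For $\kappa\ge2$, the time average of $R^2$ is at most $216(\kappa-2)+21/\sqrt T$. Theorem \ref{T-Univ} extends these bounds, for the kinetic equation, to Wigner matrices and other semicircular ensembles.

For $\kappa>2$, we construct stationary states with an explicit positive limiting order parameter. We also prove that the uniform state is nonlinearly unstable, uniformly in $d$. Corollary \ref{C-Phase} combines these facts: the critical coupling is exactly $2$, and the transition is continuous with exponent $1/2$.

In Section \ref{sec:2} we reduce the problem to an upper bound on $\E\log|\det y|$, where $y$ is a block of the transfer matrix of a Zakharov--Shabat system with potential $Q=\kappa M/2$ and with $H$ in place of the spectral parameter. For $d=1$, the classical nonlinear Plancherel identity \cite{FT} gives $\int\log|y|\,dH=\pi\int|Q|^2dt$. For matrices, integrating over the shifts $H+xI$ uses only the randomness of $\tau(H)$, which has size $1/d$, and so loses a factor of order $d$. The difficulty is to use all of $H$, although it commutes with none of the matrices $Q(t)$. This is done in Section \ref{sec:3}. Sections \ref{sec:4} and \ref{sec:5} treat the two phases, and the Appendix contains a discretization estimate.

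\section{The Lohe Model as a Riccati Equation}\label{sec:2}

\subsection{The transfer matrix}
Fix a Hermitian matrix $H$, a time $T\ge1$ and a continuous map $Q:[0,T]\to M_d$ with $\|Q(t)\|\le2$. For $\kappa\le4$, each oscillator in \eqref{Lohe} or \eqref{KLohe} solves an equation of the form
\begin{equation}\label{Ric}
\dot U=-\ii HU+Q-UQ^*U.
\end{equation}
We use the classical linearization of Riccati equations, applied to this model in \cite{Lo3}. Let
\[
\dot P=LP,\qquad P(0)=I_{2d},\qquad L=\begin{pmatrix}-\ii H&Q\\Q^*&0\end{pmatrix},\qquad P=\begin{pmatrix}a&x\\b&y\end{pmatrix}.
\]
Set $\mathcal J=\diag(-I,I)$. Since $\mathcal JL$ is skew-Hermitian, $P$ belongs to $\bU(d,d)$, that is, $P^*\mathcal JP=P\mathcal JP^*=\mathcal J$. In particular $y^*y=I+x^*x$ and $yy^*=I+bb^*$. Define
\[
\Lambda(H,Q):=\tfrac1d\log|\det y(T)|.
\]

\begin{Lem}\label{L-Work}
Every unitary solution of \eqref{Ric} satisfies
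\[
\int_0^T\Re\tau(Q^*U)\,dt\le\Lambda(H,Q)+\log2.
\]
\end{Lem}

\begin{proof}
Let $\dot Y=Q^*UY$ with $Y(0)=I$. The left hand side equals $\frac1d\log|\det Y(T)|$. The column $w=(UY,Y)$ solves $\dot w=Lw$, so $Y=y(I+y^{-1}bU(0))$. Since $\|y^{-1}b\|\le1$, we have $|\det Y|\le2^d|\det y|$.
\end{proof}

\subsection{A determinant formula}
Let $n\ge4T$ be an integer and let $h=T/n$. Given $\mathbf Q=\diag(Q_1,\dots,Q_n)$ with $\|Q_j\|\le2$, let $L_j$ be the matrix $L$ with $Q=Q_j$. The implicit midpoint rule is
\begin{equation}\label{Mid}
w_j-w_{j-1}=hL_j\bar w_j,\qquad\bar w_j=\tfrac12(w_j+w_{j-1}),\qquad w_j=\binom{x_j}{y_j},\quad w_0=\binom0I.
\end{equation}
Set $\Lambda_n(H,\mathbf Q):=\frac1d\log|\det y_n|$. The next lemma is proved in the Appendix.

\begin{Lem}\label{L-Disc}
Both $\Lambda$ and $\Lambda_n$ take values in $[0,CT]$, and
\begin{equation}\label{Lip}
|\Lambda_n(H,\mathbf Q)-\Lambda_n(H',\mathbf Q')|\le e^{CT}\big(|H-H'|_\tau+\max_j|Q_j-Q'_j|_\tau\big).
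\end{equation}
If $Q_j$ is the mean value of $Q$ on $[(j-1)h,jh]$ for each $j$, then
\begin{equation}\label{Err}
|\Lambda(H,Q)-\Lambda_n(H,\mathbf Q)|\le e^{CT}h(1+\|H\|^2).
\end{equation}
\end{Lem}

Let $J\in M_n$ have entries $1$ below the diagonal, $1/2$ on it, and $0$ above it. Then $J+J^*=\mathbf1\mathbf1^*$, where $\mathbf 1$ is the column of ones. Hence
\begin{equation}\label{DS}
D:=(hJ)^{-1}\qquad\text{and}\qquad\Sigma:=h\,\mathbf QJ^*\mathbf Q^*
\end{equation}
are accretive. The first is lower triangular with diagonal entries $2/h$. The second is block upper triangular with diagonal blocks $hQ_jQ_j^*/2$. The entries of $J^{-1}$ below the diagonal are $\pm4$, so $\|D\|+\|\Sigma\|\le Cn^2$.

\begin{Lem}\label{L-Det}
One has $\Lambda_n(H,\mathbf Q)\le\frac1d\log|\det(\ii H+D+\Sigma)|-n\log(2/h)+2Th$.
\end{Lem}

\begin{proof}
Summing \eqref{Mid} shows that the block columns of midpoint values satisfy
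\[
\bar x=hJ(-\ii H\bar x+\mathbf Q\bar y),\qquad\bar y=\mathbf1+hJ\mathbf Q^*\bar x,\qquad y_n=I+h\mathbf1^*\mathbf Q^*\bar x.
\]
Thus $X\bar x=\mathbf Q\mathbf1$, where $X=\ii H+D-h\mathbf QJ\mathbf Q^*$. This matrix is block lower triangular, and its diagonal blocks have real part at least $(2/h)(1-h^2)$. Therefore $\frac1d\log|\det X|\ge n\log(2/h)-2Th$. Finally,
\[
\det y_n=\det(I+h\mathbf1^*\mathbf Q^*X^{-1}\mathbf Q\mathbf1)=\frac{\det(X+h\mathbf Q\mathbf1\mathbf1^*\mathbf Q^*)}{\det X}=\frac{\det(\ii H+D+\Sigma)}{\det X}.\qedhere
\]
\end{proof}

\section{A Determinant Inequality for Gaussian Hamiltonians}\label{sec:3}

In this section we estimate the determinant in Lemma \ref{L-Det}. We first exchange $H$ for a Gaussian matrix acting on the time index. We then shift the contour of integration, using the solutions of two separate Dyson equations, one for $D$ and one for $\Sigma$. A single cross term remains, and it is controlled because the two solutions are triangular in opposite directions.

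\subsection{Preliminaries}
The first lemma is a tensor form of the known duality for averages of characteristic polynomials \cite{BH,De}.

\begin{Lem}\label{L-Dual}
Let $H$ have law $\gamma_d$, and let $S$ be an $m\times m$ Hermitian matrix with density proportional to $e^{-\frac d2\Tr S^2}$. For every $X\in M_d\otimes M_m$,
\[
\E\det(\ii H+X)=\E\det(S+X).
\]
\end{Lem}

\begin{proof}
Let $\partial_{aj,bk}$ denote differentiation in the entries of $X$, with $a,b\le d$ and $j,k\le m$. By Wick's formula, the two sides are $e^{\mathcal L_1/2}\det X$ and $e^{\mathcal L_2/2}\det X$, where
\[
\mathcal L_1=-\frac1d\sum_{a,b,j,k}\partial_{aj,bj}\partial_{bk,ak},\qquad\mathcal L_2=\frac1d\sum_{a,b,j,k}\partial_{aj,ak}\partial_{bk,bj}.
\]
A second derivative of the determinant changes sign when its two column indices are exchanged. Hence $\mathcal L_1\det=\mathcal L_2\det$. Since the two operators commute, $\mathcal L_1^p\det=\mathcal L_2^p\det$ for all $p$.
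\end{proof}

The equation in the next lemma is the matrix Dyson equation of \cite{HRS}. We need a triangular solution.

\begin{Lem}\label{L-Dyson}
Let $\Sigma\in M_d\otimes M_n$ be block upper triangular with Hermitian diagonal blocks, and assume that $\Re\Sigma\ge\eta I$ with $\eta>0$. There exists an upper triangular $\Omega\in M_n$ with real diagonal such that $\alpha:=\Re\Omega$ is positive definite and $W:=(\Omega+\Sigma)^{-1}$ satisfies $\tau(W)=\Omega$. Moreover,
\begin{equation}\label{Ward}
\tau(W\alpha W^*)\le\alpha,\qquad\tau(W^*\alpha W)\le\alpha.
\end{equation}
\end{Lem}

\begin{proof}
The accretive upper triangular matrices with real diagonal and norm at most $1/\eta$ form a compact convex set. The continuous map $\Omega\mapsto\tau((\Omega+\Sigma)^{-1})$ preserves this set, so it has a fixed point by Brouwer's theorem. The other assertions follow on applying $\tau$ to
\[
\Re W=W(\alpha+\Re\Sigma)W^*=W^*(\alpha+\Re\Sigma)W.\qedhere
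\]
\end{proof}

The norm of $W$ may be large. Nevertheless, \eqref{Ward} makes $W$ behave like a contraction inside a determinant. The first step of the next proof is a Perron--Frobenius argument of the kind used in \cite{AEK}.

\begin{Lem}\label{L-Had}
Let $W\in M_d\otimes M_m$ satisfy \eqref{Ward} for some positive definite $\alpha\in M_m$. Then $\|\tau(W)\|\le1$, and for every $\Delta\in M_m$,
\begin{equation}\label{Had}
\tfrac1d\log|\det(I+\Delta W)|\le\Re\Tr(\Delta\,\tau(W))+\tfrac12\|\Delta\|_2^2.
\end{equation}
\end{Lem}

\begin{proof}
The map $\mathcal T(B)=\tau(WBW^*)$ on $(M_m,\|\cdot\|_2)$ has adjoint $\mathcal T^*(B)=\tau(W^*BW)$. The map $\mathcal T^*\mathcal T$ preserves order and satisfies $\mathcal T^*\mathcal T(\alpha)\le\alpha$. Every Hermitian matrix lies between two multiples of $\alpha$, so the powers of $\mathcal T^*\mathcal T$ are bounded. As this map is self-adjoint, we conclude that $\|\mathcal T(B)\|_2\le\|B\|_2$ for all $B$. For unit vectors $v,w\in\mathbb C^m$, the Cauchy--Schwarz inequality now gives
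\[
|v^*\tau(W)w|^2\le\Tr\big(vv^*\mathcal T(ww^*)\big)\le1.
\]

Next, write a singular value decomposition $\Delta=V_1\sigma V_2$. Put $\Delta_1=V_1\sigma^{1/2}$, $\Delta_2=\sigma^{1/2}V_2$ and $K=\Delta_2W\Delta_1$, so that $\det(I+\Delta W)=\det(I+K)$. Applying $\log t\le t-1$ to $(I+K)^*(I+K)$ yields
\[
\log|\det(I+K)|\le\Re\Tr K+\tfrac12\|K\|_2^2.
\]
Here $\frac1d\Tr K=\Tr(\Delta\,\tau(W))$ and $\frac1d\|K\|_2^2=\Tr(\Delta_2^*\Delta_2\,\mathcal T(\Delta_1\Delta_1^*))\le\|\sigma\|_2^2=\|\Delta\|_2^2$.
\end{proof}

The last lemma controls the cross term. Its limiting case $\epsilon=0$ suffices for $\kappa<2$, and the refinement gives the critical exponent.

\begin{Lem}\label{L-Cross}
Let $G,\Omega\in M_n$ have norm at most $1$. Assume that $G$ is lower triangular with all diagonal entries equal to $g\in[0,1]$, and that $\Omega$ is upper triangular with real diagonal. Set $\beta=\Tr(I-\Omega)$. For $0<\epsilon\le1$,
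\[
\Tr(\Im G\,\Im\Omega)\le(1-\epsilon/3)\beta+\tfrac13\epsilon^2\|G\|_2^2.
\]
\end{Lem}

\begin{proof}
The matrices $A=I-G^*$ and $B=I-\Omega$ are accretive and upper triangular. Put $\theta=\Tr(\Re A\,\Re B)\ge0$ and $\beta'=\Tr(AB)=(1-g)\beta\in[0,\beta]$. Taking the real part of $\Tr(AB)$ gives
\begin{equation}\label{Cross}
\Tr(\Im G\,\Im\Omega)=\beta'-\theta.
\end{equation}
It remains to bound $\theta$ from below. We have
\[
\Re\Tr(BG)=2\Tr(\Re B\,\Re G)-\Tr(BG^*)=2\beta-2\theta-g\beta,
\]
while $\Re\Tr(BGG^*)=\Tr(GG^*\Re B)\le\beta$. Subtracting, we get $\Re\Tr(ABG)\ge\beta'-2\theta$. Since $G$ and $\Omega$ are contractions, $A^*A\le2\Re A$ and $BB^*\le2\Re B$. Hence $\|AB\|_2^2\le4\theta$, and
\[
\beta'\le2\theta+2\sqrt\theta\,\|G\|_2\le3\theta/\epsilon+\epsilon\|G\|_2^2.
\]
Inserting this lower bound for $\theta$ in \eqref{Cross} completes the proof.
\end{proof}

\subsection{The main inequality}

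\begin{Thm}\label{T-Det}
Let $D\in M_n$ be accretive and lower triangular, with all diagonal entries equal to $\lambda\ge1$. Let $\Sigma\in M_d\otimes M_n$ be accretive and block upper triangular, with Hermitian diagonal blocks $\Sigma_{jj}$. Set $s=\sum_j\tau(\Sigma_{jj})$ and $K=2+\|D\|+\|\Sigma\|$. If $H$ has law $\gamma_d$, then for every $\epsilon\in[0,1]$,
\[
\frac1d\,\E\log|\det(\ii H+D+\Sigma)|\le\Phi+\frac{Cn^2\log(dK)}d,
\]
where
\[
\Phi:=n\log\lambda+\frac n{2\lambda^2}+\Big(2-\frac\epsilon3\Big)s+\frac{6\epsilon^2n}\lambda.
\]
\end{Thm}

\begin{proof}
By Jensen's inequality it suffices to bound $\frac1{2d}\log\mathcal Z$, where
\[
\mathcal Z:=\E|\det(\ii H+D+\Sigma)|^2.
\]
By continuity we may assume that $\epsilon>0$ and that $\Re D$ and $\Re\Sigma$ are positive definite.

\smallskip
\noindent$\bullet$ \textit{Step 1 (two Dyson equations).} Let $\Omega$, $W$, $\alpha$ be given by Lemma \ref{L-Dyson}. The same lemma, applied to $D^*$ with $d=1$, gives a lower triangular $G\in M_n$ with $G+D=G^{-1}$. All its diagonal entries equal the positive root $g$ of $g+\lambda=1/g$. By Lemma \ref{L-Had}, $G$ and $\Omega$ are contractions.

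Put $m=2n$, and write $\hat X=\diag(X,-X^*)$ for $X$ in $M_n$ or in $M_d\otimes M_n$. Then
\[
\hat G+\hat D=\hat G^{-1},\qquad\hat W=(\hat\Omega+\hat\Sigma)^{-1},\qquad\tau(\hat W)=\hat\Omega,
\]
and $\hat W$ satisfies \eqref{Ward} with $\diag(\alpha,\alpha)$ in place of $\alpha$. Set $\delta=\Im\hat\Omega$.

\smallskip
\noindent$\bullet$ \textit{Step 2 (the contour).} We have $\mathcal Z=|\E\det(\ii H+\hat D+\hat\Sigma)|$. Apply Lemma \ref{L-Dual}, and replace $S$ by $S+\hat G+\ii\delta$ in the resulting Gaussian integral. The integral is unchanged, because it is an entire function of the shift and is constant on Hermitian shifts. With $Y=S+\ii\delta$, this gives
\begin{equation}\label{Int}
\mathcal Z\le\Big(\frac d{2\pi}\Big)^{m^2/2}\int_{S=S^*}e^{d\,\varphi(S)}\,dS,
\end{equation}
where
\[
\varphi(S):=\tfrac1d\log|\det(\hat G^{-1}+Y+\hat\Sigma)|-\tfrac12\Re\Tr(\hat G+Y)^2.
\]

\smallskip
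\noindent$\bullet$ \textit{Step 3 (a bound independent of $S$).} Write a singular value decomposition $\hat G=V_1\diag(\sigma_k)V_2$. Let $V=V_1\diag(\zeta_k)V_2$, where the $\zeta_k$ are independent points of the unit circle and $\zeta_k$ is distributed according to the Poisson kernel at $\sigma_k$ (with $\zeta_k=1$ if $\sigma_k=1$). Then $V$ is unitary and $\E V=\hat G$. The logarithm of the modulus of a polynomial is subharmonic in each variable, so
\[
\log|\det(I+\hat G(Y+\hat\Sigma))|\le\E\log|\det(I+V(Y+\hat\Sigma))|.
\]
With $Z:=V^*+Y$, this reads
\begin{equation}\label{Sub}
\tfrac1d\log|\det(\hat G^{-1}+Y+\hat\Sigma)|\le-\log|\det\hat G|+\tfrac1d\E\log|\det(Z+\hat\Sigma)|,
\end{equation}
where $\det\hat G$ is the determinant in $M_m$.

Set $\ell=\frac1d\log|\det(\hat\Omega+\hat\Sigma)|$. Since $Z+\hat\Sigma=(I+(Z-\hat\Omega)\hat W)(\hat\Omega+\hat\Sigma)$, inequality \eqref{Had} yields
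\begin{align*}
\tfrac1d\log|\det(Z+\hat\Sigma)|&\le\ell+\Re\Tr\big((Z-\hat\Omega)\hat\Omega\big)+\tfrac12\|Z-\hat\Omega\|_2^2\\
&=\ell+\tfrac12\|Z\|_2^2-2\Tr(\delta\,\Im Z)+\Tr\delta^2-\tfrac12\Re\Tr\hat\Omega^2.
\end{align*}
Moreover,
\begin{align*}
\tfrac12\E\|Z\|_2^2&=n+\Re\Tr(\hat GY)+\tfrac12\Tr S^2+\tfrac12\Tr\delta^2,\\
\E\Im Z&=\delta-\Im\hat G,\\
\tfrac12\Re\Tr(\hat G+Y)^2&=\tfrac12\Re\Tr\hat G^2+\Re\Tr(\hat GY)+\tfrac12\Tr S^2-\tfrac12\Tr\delta^2.
\end{align*}
When these relations are combined with \eqref{Sub}, all terms containing $S$ or $\Tr\delta^2$ cancel:
\[
\varphi(S)\le-\log|\det\hat G|-\tfrac12\Re\Tr\hat G^2+\ell+n-\tfrac12\Re\Tr\hat\Omega^2+2\Tr(\Im\hat G\,\Im\hat\Omega).
\]
Let $\omega_j\in(0,1]$ be the diagonal entries of $\Omega$. By triangularity, the last inequality becomes
\begin{equation}\label{Three}
\tfrac12\varphi(S)\le n\Big(\log\frac1g-\frac{g^2}2\Big)+\sum_{j=1}^n\Big(\tau\log(\omega_j+\Sigma_{jj})+\frac{1-\omega_j^2}2\Big)+2\Tr(\Im G\,\Im\Omega).
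\end{equation}

\smallskip
\noindent$\bullet$ \textit{Step 4 (the three terms).} Since $1/g=\lambda+g$,
\[
\log\frac1g-\frac{g^2}2\le\log\lambda+\frac g\lambda-\frac{g^2}2\le\log\lambda+\frac1{2\lambda^2}.
\]
Put $s_j=\tau(\Sigma_{jj})$. The $j$-th summand in \eqref{Three} is at most
\[
\omega_j+s_j-1+\tfrac12(1-\omega_j^2)=s_j-\tfrac12(1-\omega_j)^2\le s_j.
\]
The diagonal of the Dyson equation and Jensen's inequality give
\[
\omega_j=\tau\big((\omega_j+\Sigma_{jj})^{-1}\big)\ge(\omega_j+s_j)^{-1}.
\]
Hence $1-\omega_j\le s_j\omega_j/(1+\omega_j)\le s_j/2$, so that $\Tr(I-\Omega)\le s/2$.

Finally, let $G_0=(I+D)^{-1}$. Since $D$ is accretive, $G_0G_0^*\le\Re G_0$, whence $\|G_0\|_2^2\le n/\lambda$. As $G=G_0(I+G-G^2)$, we get $\|G\|_2^2\le9n/\lambda$. By Lemma \ref{L-Cross}, the last term in \eqref{Three} is at most $(1-\epsilon/3)s+6\epsilon^2n/\lambda$. Altogether, $\varphi(S)\le2\Phi$ for every Hermitian $S$.

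\smallskip
\noindent$\bullet$ \textit{Step 5 (integration).} Since $\|\hat G+\ii\delta\|\le2$, the definition of $\varphi$ also gives
\begin{align*}
\varphi(S)&\le m\log(K+\|S\|_2)-\tfrac12\|S\|_2^2+2\sqrt m\,\|S\|_2+2m\\
&\le m\log K+Cm^2-\tfrac14\|S\|_2^2.
\end{align*}
Thus $\int e^{\varphi}dS\le K^me^{Cm^2}$. As $\Phi\ge0$, Step 4 implies $e^{d\varphi}\le e^{2d\Phi}e^\varphi$. Then \eqref{Int} gives $\log\mathcal Z\le2d\Phi+Cn^2\log(dK)$.
\end{proof}

From now on, set $\psi(u):=u-u^2/432$. This function is increasing on $[0,4]$.

\begin{Cor}\label{C-Planch}
Let $T\ge1$, $n\ge4T$, $\|Q_j\|\le2$ and $u=\frac1n\sum_j|Q_j|_\tau^2$. If $H$ has law $\gamma_d$, then
\[
\E\Lambda_n(H,\mathbf Q)\le T\psi(u)+CTh+Cn^2\log(dn)/d.
\]
\end{Cor}

\begin{proof}
For the matrices \eqref{DS}, we have $\lambda=2/h$, $n/\lambda=T/2$ and $s=Tu/2$. Lemma \ref{L-Det} and Theorem \ref{T-Det} give the bound with $(1-\epsilon/6)u+3\epsilon^2$ in place of $\psi(u)$. Choose $\epsilon=u/36$.
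\end{proof}

\section{Emergent Dynamics: The Disordered Phase}\label{sec:4}

\subsection{Gaussian Hamiltonians}
We can now prove the main result.

\begin{Thm}\label{T-Dis}
There are absolute constants $c>0$ and $\mu_0$ with the following property. Let $d<\infty$ and $N\le\infty$ satisfy $\mu:=\min(d,N)\ge\mu_0$, and put $T=c\log\mu$. If $N<\infty$, exclude a set of Hamiltonians $(H_1,\dots,H_N)$ of probability at most $e^{-d\sqrt N}$. Then, for every $\kappa>0$, every solution of \eqref{Lohe} (or of \eqref{KLohe} if $N=\infty$) and every $t_0\ge0$,
\begin{align}
\int_{t_0}^{t_0+T}R(t)^2dt&\le\frac4{\kappa(2-\kappa)}&&\text{if }\kappa<2,\label{SubC}\\
\frac1T\int_{t_0}^{t_0+T}R(t)^2dt&\le216(\kappa-2)+\frac{21}{\sqrt T}&&\text{if }\kappa\ge2.\label{SupC}
\end{align}
\end{Thm}

\begin{proof}
Write $\langle\cdot\rangle$ for the average over $H_1,\dots,H_N$, or for the integral against $\gamma_d$ if $N=\infty$. We claim that, simultaneously for all continuous $Q:[0,T]\to M_d$ with $\|Q\|\le2$,
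\begin{equation}\label{Unif}
\langle\Lambda(H,Q)\rangle\le T\psi(u)+\frac14,\qquad u:=\frac1T\int_0^T|Q|_\tau^2dt.
\end{equation}
Choose $c$ so that the factors $e^{CT}$ in Lemma \ref{L-Disc} are at most $\mu^{1/16}$, and take $n=\lceil\mu^{1/4}\rceil$. Then $Th$, $e^{CT}h$, $e^{CT}/n$ and $n^2\log(dn)/d$ all tend to zero as $\mu\to\infty$. Note also that replacing $Q$ by its mean values $Q_j$ does not increase $u$.

\smallskip
\noindent$\bullet$ \textit{Step 1 ($N=\infty$).} In this case \eqref{Unif} follows from Corollary \ref{C-Planch}, estimate \eqref{Err} and the bound $\E\|H\|^2\le C$.

\smallskip
\noindent$\bullet$ \textit{Step 2 ($N<\infty$).} The mean field will depend on the Hamiltonians, so we need an estimate that is uniform in $\mathbf Q$. Write $H_k=\xi_k/\sqrt d$, where $(\xi_1,\dots,\xi_N)$ is a standard Gaussian vector for the Frobenius norm. By \eqref{Lip}, $\langle\Lambda_n(H,\mathbf Q)\rangle$ is a Lipschitz function of this vector with constant $\mu^{1/16}/(d\sqrt N)$. For fixed $\mathbf Q$, it therefore exceeds its mean by $1/10$ with probability at most $\exp(-d^2N^{7/8}/200)$.

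By comparison of volumes, the set of admissible $\mathbf Q$ contains a $1/n$-net for the distance $\max_j|Q_j-Q_j'|_\tau$ with at most $(1+4n)^{2nd^2}$ points. Since $n\le2N^{1/4}$, the probability of such a deviation at some point of the net is at most $e^{-d^2\sqrt N}$ when $\mu$ is large. Likewise, $\langle\|H\|^2\rangle^{1/2}$ has bounded mean and Lipschitz constant $(dN)^{-1/2}$. It is therefore at most $C$ outside a set of probability $e^{-dN/2}$.

The two exceptional sets have total probability at most $e^{-d\sqrt N}$. Outside them, Corollary \ref{C-Planch}, \eqref{Lip} and \eqref{Err} give $\langle\Lambda(H,Q)\rangle\le T\psi(u)+\frac1{10}+o(1)$ as $\mu\to\infty$, uniformly in $Q$. This proves \eqref{Unif}.

\smallskip
\noindent$\bullet$ \textit{Step 3 (self-consistency).} We may assume $\kappa\le4$, since \eqref{SupC} is trivial otherwise. Given a solution, set $Q(t)=\frac\kappa2M(t_0+t)$. Then $\|Q\|\le2$ and
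\[
Tu=\frac{\kappa^2}4\int_{t_0}^{t_0+T}R(t)^2dt.
\]
Apply Lemma \ref{L-Work} to each oscillator and average over the population. The mean of $U$ is $2Q/\kappa$, so \eqref{Unif} gives
\[
\frac2\kappa\,Tu\le T\Big(u-\frac{u^2}{432}\Big)+\frac14+\log2\le T\Big(u-\frac{u^2}{432}\Big)+1.
\]
For $\kappa<2$, dropping the quadratic term gives \eqref{SubC}. For $\kappa\ge2$, we obtain $u\le432(1-2/\kappa)+\sqrt{432/T}$, which implies \eqref{SupC}.
\end{proof}

\subsection{Other ensembles}
Call a sequence of integrable random Hermitian matrices $H^{(d)}\in M_d$ \emph{semicircular} if it has the following two properties.
\begin{enumerate}
\item There is $L_0$ such that $\|H^{(d)}\|\le L_0$ with probability tending to $1$.
\item Along any subsequence of dimensions, consider any finite family of deterministic matrices with bounded norms and convergent joint $*$-moments. The joint moments of $H^{(d)}$ and this family converge in probability to those of a standard semicircular element free from the family.
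\end{enumerate}
The GUE is semicircular. So are real or complex Wigner matrices $X/\sqrt d$ whose entries are centered and have fixed bounded distributions, with variance $1$ off the diagonal. Another example is the conjugate, by a Haar unitary, of a bounded deterministic Hermitian matrix whose spectral distribution tends to $\rho$. See \cite[Chapters 2 and 5]{AGZ} and \cite[Chapter 4]{MS}.

\begin{Thm}\label{T-Univ}
Let $(H^{(d)})$ be semicircular and fix $T\ge1$. For all sufficiently large $d$, the bounds \eqref{SubC} and \eqref{SupC} hold for every $\kappa>0$, every $t_0\ge0$ and every solution of \eqref{KLohe} whose $H$-marginal is the law of $H^{(d)}$.
\end{Thm}

\begin{proof}
It suffices to establish \eqref{Unif}. Take $L_0\ge3$, and fix $n$ with $h(L_0+2)\le1$. Recall from the Appendix that $I\le y_n^*y_n\le e^{CT}I$. Expand each $(I-hL_j/2)^{-1}$ in its Neumann series and approximate the logarithm by polynomials on $[1,e^{CT}]$. This shows that, on $\{\|H\|\le L_0\}$, the function $\Lambda_n=\frac12\tau\log(y_n^*y_n)$ is a limit of normalized traces of polynomials in $H,Q_j,Q_j^*$, uniformly in $d$, $H$ and $\mathbf Q$. It follows that
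\[
\sup_{\mathbf Q}\Big|\E\Lambda_n(H^{(d)},\mathbf Q)-\int\Lambda_n(H,\mathbf Q)\,\gamma_d(dH)\Big|\to0.
\]
Indeed, any sequence $\mathbf Q^{(d)}$ has a subsequence with convergent $*$-moments. Along it, both expectations have the same limit, by properties (1) and (2) and the bound $0\le\Lambda_n\le CT$. Corollary \ref{C-Planch} and Lemma \ref{L-Disc} now give
\[
\E\Lambda(H^{(d)},Q)\le T\psi(u)+CTh+e^{CT}h(1+L_0^2)+o(1)
\]
as $d\to\infty$, uniformly in $Q$. Choosing $n$ large proves \eqref{Unif}.
\end{proof}

\section{Emergent Dynamics: The Ordered Phase}\label{sec:5}

In this section we return to the GUE and show that the value $2$ cannot be improved. We use solutions whose mean field is a multiple of the identity, to which the scalar methods of \cite{Ku,OA} can be adapted. By unitary invariance,
\begin{equation}\label{Iso}
\int Z(H)\,\gamma_d(dH)=\Big(\int Z(x)\rho_d(x)\,dx\Big)I\qquad\text{for every bounded Borel function }Z.
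\end{equation}
Constants may now depend on $\kappa$, but not on $d$.

\subsection{Partially locked states}
For $\kappa>2$, let $R_*(\kappa)$ be the positive solution of
\begin{equation}\label{Rstar}
\frac2\pi\int_{-1}^1\sqrt{(1-v^2)\big(1-\tfrac14\kappa^2R_*^2v^2\big)_+}\,dv=\frac2\kappa.
\end{equation}
It exists and is unique, because the left hand side decreases strictly from $1$ to $0$ as $R_*$ increases. Expanding at $R_*=0$ gives $R_*(\kappa)^2\sim4(\kappa-2)$ as $\kappa\downarrow2$.

\begin{Thm}\label{T-Ord}
Let $\kappa>2$. For all large $d$, equation \eqref{KLohe} has a stationary solution with $M=R_dI$, where $R_d\to R_*(\kappa)$. If the pairs $(U_j(0),H_j)$ are sampled independently from this solution, then the solution of \eqref{Lohe} satisfies
\[
\E|M(t)-R_dI|_\tau\le e^{2\kappa t}/\sqrt N\qquad\text{for all }t\ge0.
\]
\end{Thm}

\begin{proof}
For $r>0$ and $x\in\mathbb R$, the equation $\dot z=-\ii xz+r-rz^2$ generates a flow of M\"obius maps of the unit disc. It has the fixed point
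\[
Z_r(x)=\frac1{2r}\begin{cases}\sqrt{4r^2-x^2}-\ii x,&|x|\le2r,\\[2pt]-\ii\big(x-\operatorname{sgn}(x)\sqrt{x^2-4r^2}\big),&|x|>2r.\end{cases}
\]
Let $\nu_x$ be the Dirac mass at $Z_r(x)$ in the first case, and the harmonic measure on the circle seen from $Z_r(x)$ in the second. This measure is invariant under the flow and has mean $Z_r(x)$.

Given $H$ with spectral decomposition $\sum_kx_k\Pi_k$, let $U=\sum_kz_k\Pi_k$, where the $z_k$ are independent with laws $\nu_{x_k}$. The law of $(U,H)$ is invariant under \eqref{Ric} with $Q=rI$. Since $\rho_d$ is even, \eqref{Iso} shows that its mean field is $m_d(r)I$, where
\[
m_d(r)=\int\big(1-x^2/(4r^2)\big)_+^{1/2}\rho_d(x)\,dx.
\]
We therefore obtain a stationary solution whenever $m_d(r)/r=2/\kappa$. The continuous function $m_d(r)/r$ converges pointwise to the left hand side of \eqref{Rstar} with $\kappa R_*/2$ replaced by $r$. The intermediate value theorem gives solutions $r_d\to\kappa R_*/2$, and we set $R_d=2r_d/\kappa$.

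The last assertion follows from a coupling argument as in \cite[Section 3]{GH}. Let $V_j$ solve \eqref{Ric} with $H=H_j$, $Q=r_dI$ and $V_j(0)=U_j(0)$. The $V_j(t)$ are independent unitary matrices with mean $R_dI$. Hence
\[
\E|M-R_dI|_\tau\le e(t):=N^{-1/2}+\frac1N\sum_j\E|U_j-V_j|_\tau.
\]
Subtracting the equations gives $\frac d{dt}|U_j-V_j|_\tau\le\kappa|M-R_dI|_\tau+\kappa|U_j-V_j|_\tau$ almost everywhere. Thus $\dot e\le2\kappa e$, and Gronwall's lemma applies.
\end{proof}

\subsection{Instability of the uniform state}
The \emph{uniform state} is the product of the Haar measure on $\bU(d)$ with $\gamma_d$. It is stationary for every $\kappa$, and has $R=0$.

\begin{Thm}\label{T-Inst}
For each $\kappa>2$ there is $c_\kappa>0$ with the following property. For all large $d$, equation \eqref{KLohe} has a solution on $(-\infty,0]$ which converges weakly to the uniform state as $t\to-\infty$ and satisfies $R(0)\ge c_\kappa$.
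\end{Thm}

\begin{proof}
Let $q[Z]=\frac\kappa2\int Z\rho_d\,dx$. We first solve the scalar problem
\begin{equation}\label{OA}
\partial_tZ=-\ii xZ+q[Z]-\overline{q[Z]}\,Z^2.
\end{equation}
The real functions $F_d(p)=\int(p+\ii x)^{-1}\rho_d\,dx$ converge to $F(p)=(\sqrt{p^2+4}-p)/2$, uniformly on $[p_0,\infty)$ for each $p_0>0$. The limit is strictly decreasing and equals $2/\kappa$ at $p=\kappa/2-2/\kappa>0$. So there are $p_d\to\kappa/2-2/\kappa$ with $\kappa F_d(p_d)=2$, and $1-\kappa F_d(p)/2\ge1/C$ for all $p\ge2p_d$. For such $p$ and bounded $\phi$, the equation $(p+\ii x)Z-q[Z]=\phi$ has the solution
\[
Z=\frac1{p+\ii x}\Big(\phi+\frac{q[\phi/(p+\ii x)]}{1-\kappa F_d(p)/2}\Big),\qquad\|Z\|_\infty\le C\|\phi\|_\infty.
\]
Put $Z_1=(p_d+\ii x)^{-1}$, so that $q[Z_1]=1$. For $k\ge2$, define $Z_k$ by
\[
(kp_d+\ii x)Z_k-q[Z_k]=-\sum_{k_1+k_2+k_3=k}\overline{q[Z_{k_1}]}\,Z_{k_2}Z_{k_3}.
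\]
The series $\sum_k\|Z_k\|_\infty z^k$ is majorized by the solution of $w=Cz+Cw^3$ that is analytic and vanishes at $z=0$. Hence, for some small $z_0>0$ independent of $d$, the function $Z(t,x)=\sum_k(z_0e^{p_dt})^kZ_k(x)$ solves \eqref{OA} for $t\le0$, and satisfies
\[
\|Z(t)\|_\infty\le\tfrac12e^{p_dt},\qquad|q[Z(0)]|\ge z_0/2.
\]

The group $\bU(d,d)$ acts by $U\mapsto(aU+x)(bU+y)^{-1}$ on $\bU(d)$, and also transitively on the open unit ball of $M_d$. For $\|B\|<1$, let $\pi_B$ be the image of the Haar measure under any such map that sends $0$ to $B$. It does not depend on the choice, because the maps fixing $0$ are of the form $U\mapsto V_1UV_2$ with $V_1,V_2$ unitary. It depends continuously on $B$. Its mean is $B$, by the mean value property on the circles $e^{\ii\vartheta}U$.

The matrix $Z(t,H)$ solves \eqref{Ric} with $Q=q[Z(t)]I$, so the flow of this equation transports the measure $f(t)=\pi_{Z(t,H)}(dU)\gamma_d(dH)$. By \eqref{Iso}, its mean field is $2Q/\kappa$. Thus $f$ is the required solution, with $c_\kappa=z_0/\kappa$.
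\end{proof}

\subsection{The phase transition}
Define the largest order parameter that the kinetic equation can sustain by
\[
\mathcal R_d(\kappa)^2:=\sup_f\ \limsup_{t\to\infty}\frac1t\int_0^tR(t')^2dt',
\]
where the supremum runs over all solutions of \eqref{KLohe} with $H$-marginal $\gamma_d$.

\begin{Cor}\label{C-Phase}
One has $\mathcal R_d(\kappa)\to0$ as $d\to\infty$ if and only if $\kappa\le2$. For $\kappa>2$,
\[
R_*(\kappa)^2\le\liminf_{d\to\infty}\mathcal R_d(\kappa)^2\le\limsup_{d\to\infty}\mathcal R_d(\kappa)^2\le216(\kappa-2),
\]
and $R_*(\kappa)^2\sim4(\kappa-2)$ as $\kappa\downarrow2$.
\end{Cor}

\begin{proof}
The upper bounds follow by summing the estimates of Theorem \ref{T-Dis} over consecutive intervals of length $c\log d$. The lower bound follows from Theorem \ref{T-Ord}.
\end{proof}

At fixed $d$, Kuramoto's formula need not give the onset of order. For example, $\rho_2(x)=(1+2x^2)e^{-x^2}/(2\sqrt\pi)$ has a strict local minimum at $0$, so $m_2(r)/r>\pi\rho_2(0)$ for small $r$. The construction in Theorem \ref{T-Ord} then gives ordered stationary states for some $\kappa<2/(\pi\rho_2(0))$.

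\section{Conclusion}\label{sec:6}

For Gaussian Hamiltonians in high dimension, the coupling at which the uniform state loses stability is also the smallest coupling at which any solution can sustain macroscopic order. Below it, this is ruled out at all times even for a finite population whose initial state is chosen with knowledge of the Hamiltonians.

Several questions are not settled here. We have not determined the global threshold at a fixed dimension, and the logarithmic length of the time interval in Theorem \ref{T-Dis} is unlikely to be optimal. Above the threshold, we have not proved that $\mathcal R_d(\kappa)$ converges to $R_*(\kappa)$, nor that typical solutions approach the stationary states of Theorem \ref{T-Ord} up to symmetry.

\appendix

\section{Proof of Lemma \ref{L-Disc}}

Since $\Re L\le2$, the exact propagator over a time $t$ has norm at most $e^{2t}$. Since $h\le1/4$, the matrices $E_j=(I-hL_j/2)^{-1}$ exist and have norm at most $4/3$. The one-step map of \eqref{Mid} is $P_j=2E_j-I$. For a vector solution of \eqref{Mid},
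\[
|w_j|^2-|w_{j-1}|^2=2h\Re(\bar w_j^*L_j\bar w_j)\le2h\big(|w_j|^2+|w_{j-1}|^2\big),
\]
so $\|P_j\|\le e^{Ch}$. None of these bounds depends on $H$. As $\mathcal JL_j$ is skew-Hermitian, the same computation shows that $w_j^*\mathcal Jw_j$ is constant. Thus $y(T)^*y(T)$ and $y_n^*y_n$ both lie between $I$ and $e^{CT}I$, which proves the first assertion.

For Hermitian $A,A'\ge I$, differentiation along the segment joining them gives
\begin{equation}\label{Log}
|\tau\log A-\tau\log A'|\le|A-A'|_\tau.
\end{equation}
The resolvent identity gives $P_j-P_j'=hE_j(L_j-L_j')E_j'$. Telescoping the products $P_n\cdots P_1$ and using \eqref{Log} with $A=y_n^*y_n$ proves \eqref{Lip}.

Finally, $P_j=I+hL_j+\frac12h^2L_j^2E_j$. Suppose that $L_j$ is the mean value of $L$ on the $j$-th interval. Iterating the integral equation twice shows that the exact propagator over this interval differs from $I+hL_j$ by at most $Ch^2(2+\|H\|)^2$ in operator norm. The same bound therefore holds for its distance to $P_j$. Telescoping and using \eqref{Log} again proves \eqref{Err}.\qed

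\end{document}
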